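\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newenvironment{tfae}
{\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
{\end{enumerate}}

\newcommand{\defn}{\textbf}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\ensuremath{\mathcal{C}}}
\newcommand{\V}{\ensuremath{\mathcal{V}}}
\newcommand{\K}{\ensuremath{\mathbb{K}}}
\newcommand{\Lie}{\ensuremath{\mathsf{Lie}}}
\newcommand{\Pt}{\ensuremath{\mathsf{Pt}}}
\newcommand{\LACC}{\textup{(LACC)}}

\begin{document}

\title[A short proof of a characterisation of Lie algebras]{A short proof of the characterisation of Lie algebras amongst anti-commutative algebras}
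\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be an infinite field. García-Martínez and Van~der Linden showed that $\Lie_{\K}$ is the largest locally algebraically cartesian closed variety of anti-commutative $\K$-algebras. We give a short proof with no case distinction. The Jacobi polynomial is written as a sum of two terms, each term inherits the skew-symmetry of the sum, and a single idempotent endomorphism then shows that both vanish. The method also removes the hypothesis on $\K$: the theorem holds over every commutative ring.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this note is to give a simpler proof of the main theorem of~\cite{GV1}: over an infinite field, the Jacobi identity holds in every variety of anti-commutative algebras which is \emph{locally algebraically cartesian closed}, or \LACC, in the sense of Gray~\cite{Gray2012,Bourn-Gray}. As Lie algebras do form a \LACC\ category~\cite{GrayLie}, this describes the Jacobi identity in categorical terms.

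The shortest earlier proof we know of is that of~\cite[Theorem~2.8]{GV2}, which is also outlined in the lecture notes~\cite{VdL}. It condenses the argument of~\cite{GV1} and has the same three stages:
\begin{enumerate}
\item an identity $z(xy)=\lambda y(zx)+\mu x(yz)$ is extracted from \LACC;
\item specialising the variables gives two cases: either $\lambda=\mu=-1$, or $x(xy)=0$ is an identity, whose linearisation is anti-associativity;
\item in the second case, an analysis of which products can vanish in a certain sum of algebras shows that the multiplication is zero.
\end{enumerate}
The same alternative appears in characteristic zero in~\cite[Section~3]{DG}, where it comes from the representation theory of the symmetric group $S_{3}$.

We keep the first stage, but apply it to the Jacobi polynomial itself. The other two stages then become unnecessary. We never determine the coefficients, meet no anti-associative algebras, and do not have to prove that any element is non-zero. What remains is a remark on signs and one application of an idempotent endomorphism. This is done in Section~\ref{Main result}. The endomorphism is a variant of a device from~\cite{GV1,GV2}, where a variable $b$ is given different names in the two summands of a sum. The closest precedent for our use of it is the treatment of commutative algebras in~\cite[Section~3]{GV2}, which compares coefficients after permuting variables.

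Section~\ref{Rings} is not needed for the main theorem. It shows that the first stage can be dispensed with as well, and with it the assumption that the scalars form an infinite field. We have not found this extension in the literature.

\subsection{Categories of points}
Let $\C$ be a category with finite limits. A \defn{point} over an object $B$ is a morphism $p\colon E\to B$ with a chosen section. Points over $B$, with the morphisms that commute with both the projections and the sections, form a category $\Pt_{B}(\C)$. Pulling back along $a\colon A\to B$ gives the \defn{change-of-base functor} $a^{*}\colon\Pt_{B}(\C)\to\Pt_{A}(\C)$.

\subsection{The condition \LACC}
The category $\C$ is \defn{locally algebraically cartesian closed} when each $a^{*}$ has a right adjoint. Suppose that $\C$ is pointed and has binary sums, and write $B\flat X$ for the kernel of the morphism $B+X\to B$ which is the identity on $B$ and zero on $X$. We use \LACC\ only through the following consequence, due to Gray~\cite{Gray2012}.

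\begin{lemma}\label{Lemma Sum}
If $\C$ is \LACC, then for all objects $B$, $X$ and $Y$ the canonical morphism $B\flat X+B\flat Y\to B\flat(X+Y)$ is an isomorphism.
\end{lemma}
\begin{proof}
The functor $B\flat(-)$ is the composite of $B+(-)\colon\C\to\Pt_{B}(\C)$ with the kernel functor $\Pt_{B}(\C)\to\C$. The former is left adjoint to the latter. The latter is change of base along $0\to B$, so it is a left adjoint too. Hence both preserve sums.
\end{proof}

\subsection{The example of Lie algebras}
The converse part of the characterisation is a known result, on which~\cite{GV1} relies as well. To keep the text self-contained we recall a proof, by the standard coinduction construction; see~\cite{GG} for a generalisation.

\begin{theorem}[Gray~\cite{GrayLie}]\label{Theorem Gray}
For any commutative unitary ring $\K$, the category $\Lie_{\K}$ of Lie algebras over $\K$ is \LACC.
\end{theorem}
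\begin{proof}
Via semi-direct products, a point over $B$ is a Lie algebra on which $B$ acts by derivations, and $a^{*}$ is restriction along $a\colon A\to B$. Let $U(B)$ be the enveloping algebra, with comultiplication $u\mapsto\sum u_{1}\otimes u_{2}$. On modules, restriction has the right adjoint $RX=\Hom_{U(A)}(U(B),X)$, where $\beta\in B$ acts by $(\beta f)(u)=f(u\beta)$. An $A$-linear map $\varphi\colon Y\to X$ corresponds to $\hat\varphi\colon Y\to RX$, with $\hat\varphi(y)(u)=\varphi(uy)$.

When $X$ is a Lie algebra on which $A$ acts by derivations, put $[f,g](u)=\sum[f(u_{1}),g(u_{2})]$. The elements of $B$ being primitive, $[f,g]$ lies in $RX$ and $B$ acts by derivations. The Jacobi identity passes from $X$ to $RX$ by coassociativity and cocommutativity. Moreover $[f,f]=0$: its value at $1$ is $[f(1),f(1)]$, and its value at a non-empty product $\beta_{1}\cdots\beta_{n}$ is a sum indexed by the subsets of $\{1,\dots,n\}$, in which complementary subsets cancel. Finally, if $B$ acts on $Y$ by derivations, then $u[y,y']=\sum[u_{1}y,u_{2}y']$, so $\hat\varphi$ preserves brackets whenever $\varphi$ does. Evaluation at $1$ gives the converse.
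\end{proof}

\section{Main result}\label{Main result}
In this section we prove the characterisation, Theorem~\ref{Theorem Main}, after fixing notation and introducing the endomorphism on which the proof rests.

\subsection{Varieties of anti-commutative algebras}
A \defn{$\K$-algebra} is a $\K$-module with a bilinear multiplication, which need not be associative. It is \defn{anti-commutative} when it satisfies $xx=0$, and hence $xy=-yx$. A \defn{variety} is a class of algebras defined by polynomial identities, viewed as a category. From now on $\V$ denotes a variety of anti-commutative $\K$-algebras.

Let $B$, $X$ and $Y$ be the free $\V$-algebras on $b$, $x$ and $y$, respectively, so that $F=B+X+Y$ is free on $\{b,x,y\}$. The Jacobi identity holds in $\V$ precisely when
\[
J=J(b,x,y)=b(xy)+x(yb)+y(bx)
\]
is zero in $F$. We call an element of $F$ \defn{skew} in two of the generators if interchanging them changes its sign. By anti-commutativity, $J$ is skew in each pair.

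\subsection{Algebras over infinite fields}\label{Homogeneity}
When $\K$ is an infinite field, any identity of a variety splits into its homogeneous components: the sum of those of its terms which have prescribed degrees in all the variables is again an identity~\cite[Corollary~2, p.~8]{ZSSS}.

\subsection{An idempotent endomorphism}\label{Idempotent}
Let $\V$ be \LACC, and put $I=B\flat(X+Y)$. This subalgebra of $F$ is spanned by the monomials which contain $x$ or $y$, so $J\in I$. Likewise, $B\flat X$ is spanned by the monomials in $b$ and $x$ which contain $x$, and $B\flat Y$ by those in $b$ and $y$ which contain $y$.

By Lemma~\ref{Lemma Sum}, $I$ is the sum of its subalgebras $B\flat X$ and $B\flat Y$. In particular they generate it, and there is a morphism
\[
e\colon I\to I
\]
which is the identity on $B\flat X$ and the substitution $b\mapsto 0$ on $B\flat Y$. It fixes $x$, $y$ and $bx$ and sends $yb$ to zero, so that
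\begin{equation}\label{Values}
e\bigl(y(bx)\bigr)=y(bx)\qquad\text{and}\qquad e\bigl(x(yb)\bigr)=0.
\end{equation}

\begin{theorem}[García-Martínez and Van~der Linden~\cite{GV1}]\label{Theorem Main}
Let $\K$ be an infinite field. Every \LACC\ variety of anti-commutative $\K$-algebras is contained in $\Lie_{\K}$, which is therefore the largest such variety. Hence, for a variety $\V$ of anti-commutative $\K$-algebras, the following are equivalent:
\begin{tfae}
\item $\V$ is contained in a \LACC\ variety of anti-commutative $\K$-algebras;
\item $\V$ satisfies the Jacobi identity.
\end{tfae}
\end{theorem}
\begin{proof}
By Theorem~\ref{Theorem Gray}, it suffices to show that $J=0$ when $\V$ is \LACC.

Since $B\flat X$ and $B\flat Y$ generate $I$, the element $J$ is a linear combination of products whose factors are monomials containing exactly one of the letters $x$ and~$y$. Up to sign, the only such products of degree one in each of $b$, $x$ and $y$ are $y(bx)$ and $x(yb)$. So by~\ref{Homogeneity} there are $\lambda$, $\mu\in\K$ with
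\[
J=\lambda\,y(bx)+\mu\,x(yb).
\]
The first term is skew in $b$, $x$, and the second is skew in $b$, $y$. Their sum is skew in both pairs, hence so is each term. As $(x\;y)=(b\;x)(b\;y)(b\;x)$, each term is also skew in $x$, $y$. This says that
\[
\lambda\,y(bx)=\lambda\,x(yb)\qquad\text{and}\qquad\mu\,y(bx)=\mu\,x(yb).
\]
Applying $e$ and using~\eqref{Values}, we find that both left-hand sides vanish. Then so do the right-hand sides, and $J=0$.
\end{proof}

\begin{remark}
The proof that $J=0$ uses only $xy=-yx$. In characteristic $2$ it therefore also covers the varieties of~\cite[Theorem~2.8]{GV2}, in which $xx=0$ may fail.
\end{remark}

\section{Algebras over a commutative ring}\label{Rings}
Now let $\K$ be any commutative unitary ring, and let $\V$ be a \LACC\ variety of anti-commutative $\K$-algebras. Everything in~\ref{Idempotent} remains valid, but identities need no longer split into homogeneous components. That fact served only to cut $J$ into two terms, and we shall see that $e$ does this by itself: the terms are $e(J)$ and $J-e(J)$.

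\subsection{Separating the variable $b$}\label{Separating}
Consider the morphism $t$ from $I$ to the free $\V$-algebra on $\{b,c,x,y\}$ which is the inclusion on $B\flat X$ and the substitution $b\mapsto c$ on $B\flat Y$. Put $T(b,x;c,y)=t(J)$.

A morphism out of $I$ is determined by its restrictions to $B\flat X$ and $B\flat Y$. Hence, for elements $p$, $q$, $r$, $s$ of any $\V$-algebra, $T(p,r;q,s)$ is the image of $J$ under the morphism given by $(b,x)\mapsto(p,r)$ on $B\flat X$ and by $(b,y)\mapsto(q,s)$ on $B\flat Y$. In particular,
\[
T(b,x;b,y)=J,\qquad T(b,x;0,y)=e(J),\qquad T(0,x;0,y)=J(0,x,y)=0.
\]

\begin{lemma}\label{Lemma T}
The following are identities of $\V$:
\begin{enumerate}
\item $T(b+b',x;c+c',y)=T(b,x;c,y)+T(b',x;c',y)$;
\item $T(b,x+x';c,y)=T(b,x;c,y)+T(b,x';c,y)$;
\item $T(c,y;b,x)=-T(b,x;c,y)$;
\item $T(x,x;c,y)=T(0,x;c,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
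Let $B'$ be free on $\{b,b'\}$ and $X'$ free on $\{x,x'\}$. Lemma~\ref{Lemma Sum} provides a morphism $h$ from $B'\flat(X'+Y)$ to the free algebra on $\{b,b',c,c',x,x',y\}$ which is the inclusion on $B'\flat X'$ and the substitution $(b,b')\mapsto(c,c')$ on $B'\flat Y$. For $p\in B'$ and $r\in X'$, the substitution $(b,x,y)\mapsto(p,r,y)$ sends $B\flat X$ into $B'\flat X'$ and $B\flat Y$ into $B'\flat Y$. Composing it with $h$, we see from~\ref{Separating} that
\[
h\bigl(J(p,r,y)\bigr)=T(p,r;\bar p,y),
\]
where $\bar p$ is $p$ with $c$, $c'$ in place of $b$, $b'$. Since $h$ is linear and $J$ is trilinear, (1) and (2) follow.

Let $\tau$ be the automorphism of $I$ which interchanges $x$ and $y$. Then $t\circ\tau$ is given by $(b,x)\mapsto(c,y)$ on $B\flat X$ and by $(b,y)\mapsto(b,x)$ on $B\flat Y$. As $\tau(J)=-J$, this proves (3).

For (4), note that the substitutions $b\mapsto x$ and $b\mapsto0$ agree on $B\flat X$: both fix $x$, and both annihilate all monomials of degree at least two, because $xx=0$.
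\end{proof}

\begin{theorem}\label{Theorem Rings}
Theorem~\ref{Theorem Main} holds over every commutative unitary ring $\K$.
\end{theorem}
\begin{proof}
Again we only need to show that $J=0$. Put
\[
P(b,x,y)=T(b,x;0,y)\qquad\text{and}\qquad Q(b,x,y)=T(0,x;b,y).
\]
We refer to the identities of Lemma~\ref{Lemma T} by their numbers. By (1), $J=P+Q$. By (1) and (2), $P$ is additive in $b$ and in $x$, while (4) gives $P(x,x,y)=T(0,x;0,y)=0$. So $P$ is skew in $b$, $x$. By (3), $Q(b,x,y)=-P(b,y,x)$, so $Q$ is skew in $b$, $y$.

As before, $P=J-Q$ is now skew in both pairs, and hence in $x$, $y$. This means that $P=Q$. On the other hand, $P=e(J)$, and $e$ is idempotent because it is so on $B\flat X$ and on $B\flat Y$. Thus $e(P)=P$ and $e(Q)=e(J)-e(P)=0$. It follows that $P=Q=0$, so $J=0$.
\end{proof}

\begin{remark}
Theorem~\ref{Theorem Rings} applies to finite fields, and for $\K=\mathbb{Z}$ it characterises Lie rings. Anti-commutativity is used throughout, so our argument does not replace the computer-assisted part of~\cite{GV2}, which treats varieties with no identity of degree two.
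\end{remark}

\end{document}
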